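# Grids in $H$-minor-free Graphs without the Structure Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorsky, Stamoulis, Thilikos, and Wiederrecht proved that a graph excluding a $t$-vertex graph $H$ and the $(k\times k)$-grid as minors has treewidth $O(t^2k+t^{2304})$. Their proof rests on the polynomial version of the Graph Minor Structure Theorem. We give a proof that uses neither that theorem nor the Flat Wall Theorem, and instead analyses the union of two linkages. It yields the bound $O(\gamma k+t^{1900})$, where $\gamma$ is the orientable genus of $H$. We also show that $\gamma$ cannot be replaced by the Euler genus of $H$, which corrects the genus-dependent form of their statement.

## 1 Introduction

By the Grid Theorem [RS86a], a graph of large treewidth has a large grid minor. Write $\mathsf{bg}(G)$ for the largest $k$ such that the $(k\times k)$-grid, or *$k$-grid*, is a minor of $G$. The treewidth $\mathsf{tw}(G)$ is polynomial in $\mathsf{bg}(G)$ [CC16, CT21, Haj26], and in general the exponent is at least two. For planar graphs the relation is linear [RST94].

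### 1.1 The Grid Theorem in minor-closed classes

Let $H$ have $t$ vertices. Demaine and Hajiaghayi [DH08] showed that $H$-minor-free graphs satisfy $\mathsf{tw}(G)\le f(t)\cdot\mathsf{bg}(G)$ for some function $f$. Kawarabayashi and Kobayashi [KK20] obtained an explicit exponential $f$, and Wood asked for a polynomial one.

Gorsky, Stamoulis, Thilikos, and Wiederrecht [GSTW25] answered this question. They start from the polynomial structure theorem of Gorsky, Seweryn, and Wiederrecht [GSW25] and modify it so that the embedded parts are minors of $G$. They then cut the surfaces along short curves and control the vortices through branchwidth.

### 1.2 Results

We prove the following without any structure theorem.

**Theorem 1.1.** *Let $H$ be a graph with $t$ vertices and orientable genus $\gamma$. Every $H$-minor-free graph without a $k$-grid minor has treewidth and branchwidth $O(\gamma k+t^{1900})$, and in particular $O(t^2k+t^{1900})$.*

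The only deep result we import is a form of the polynomial Grid Theorem (Proposition 2.3). Some such input is unavoidable, since Theorem 1.1 implies the polynomial Grid Theorem. The proof in [GSW25] depends on that theorem as well. We do not treat the algorithms of [GSTW25].

**Which genus?** The arXiv version of [GSTW25] states the bound with the Euler genus $\mathsf{eg}(H)$ in place of $\gamma$. That statement is false.

**Proposition 1.2.** *There are no constant $C$ and function $f$ such that $\mathsf{tw}(G)\le C\cdot\mathsf{eg}(H)\cdot\mathsf{bg}(G)+f(|V(H)|)$ whenever $G$ is $H$-minor-free.*

*Proof.* There is $c>0$ such that, for infinitely many $h$, there are arbitrarily large graphs $G$ of orientable genus at most $h$ with $\mathsf{tw}(G)\ge c\sqrt{h|V(G)|}$ [GHT84]. Fix such an $h$ with $c\sqrt h>C$. Let $H$ be a projective-planar graph of orientable genus greater than $h$ [FHRR95]. Then $\mathsf{eg}(H)=1$, the graphs $G$ are $H$-minor-free, and $\mathsf{bg}(G)\le\sqrt{|V(G)|}$. The inequality fails for large $G$. ∎

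The faulty step is the assertion that a surface in which $H$ does not embed has Euler genus below $\mathsf{eg}(H)$. The parameter that their argument actually uses is the largest Euler genus of such a surface, which lies between $2\gamma-2$ and $2\gamma$. Theorem 1.1 is therefore their genus bound in its corrected form. Their bound $O(t^2k+t^{2304})$ is unaffected.

**Related work.** Several of our tools are borrowed.

- Lemma 3.1 is the ordering of a minimal linkage from [RS86a], also used in [CT21, Haj26].
- Two linkages leaving a common set underlie the crossbars of [CT21].
- The alternative between many leaves and a long path of degree-two vertices comes from [LS15, CC16].
- Growing a rooted model by pushing a separation follows [DJGT99, LS15].
- Crosses and jumps are turned into a clique minor much as in proofs of the Flat Wall Theorem [RS95, KTW18].

### 1.3 Sketch of the proof

Let $G$ have treewidth about $w$. We first find a grid of size polynomial in $t$ with $\Omega(w)$ terminals hanging from its first row, such that the terminals are well connected outside the grid (Section 4). Any graph drawn on the surface formed by this grid and some bundles of paths is then a minor of $G$ (Section 5).

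Next we take two linkages $\mathcal P$ and $\mathcal Q$ between the terminals, with $\mathcal P$ minimal. The paths of $\mathcal P$ can then be drawn as vertical wires, and the pieces of $\mathcal Q$ as rungs. Wherever rungs join only neighbouring wires, this drawing is automatically planar (Section 3).

In Section 6 we show that almost all wires lie in polynomially many planar strips. Only $O(\gamma+1)$ of the gaps between strips are strongly connected to other gaps, since otherwise $H$ appears. So some run of strips with $\Omega(w/(\gamma+1))$ wires contains no such gap. The paths of $\mathcal Q$ starting in the middle of this run must cross it to get out, and this produces the grid.

## 2 Preliminaries

A *linkage* is a set of disjoint paths. It *links* $S$ to $T$ if its paths run from $S$ to $T$ and every vertex of both sets is an end. The rows and columns of a grid model are the unions of the corresponding branch sets.

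**Parameters.** Branchwidth is at most treewidth plus one, so we only bound treewidth. By adding isolated vertices to $H$, we may assume that $t$ exceeds a suitable absolute constant. Put
$$g=2\gamma+1\le t^2,\qquad s=t^{21},\qquad q=t^{63},\qquad N=4q^7 .$$
The graph $H$ embeds in every closed surface of Euler genus at least $g$. We have not optimised the exponents.

**Well-linked sets.** A *separation* is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *order* is $|A\cap B|$. A set $X$ is *well-linked* if every separation has order at least $\min(|A\cap X|,|B\cap X|)$.

**Proposition 2.1** (Reed [Ree97]). *A largest well-linked set of $G$ has size between $\mathsf{tw}(G)+1$ and $4(\mathsf{tw}(G)+1)$.*

A set $R$ with one vertex in each column of a square grid model is well-linked. Indeed, a separator with fewer than $|R|$ vertices misses some row, which lies in $A\setminus B$, say. The separator then meets the column of every vertex of $R\cap B$.

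**Grids.**

**Proposition 2.2** (Robertson, Seymour, and Thomas [RST94]). *A planar graph without a $k$-grid minor has treewidth at most $6k-5$.*

Consequently, a planar graph has a $k$-grid minor if it has two linkages of size $6k$ such that each path of one meets each path of the other. The unions of two such paths form a bramble of order at least $6k$.

**Proposition 2.3** (Chuzhoy and Tan [CT21, Theorem 2.3]). *There is a constant $c$ such that the following holds for all $h,\ell,w\ge2$ with $w>c\,h\,\ell^{48}\log^c w$. Every graph of treewidth at least $w$ contains disjoint connected subgraphs $S_1,T_1,\dots,S_\ell,T_\ell$ and disjoint $h$-element sets $A_i,B_i,X_i\subseteq V(S_i)$ such that:*

1. *every subset of $A_i$ can be linked in $S_i$ to every subset of $B_i$ of the same size;*
2. *there are pairwise disjoint linkages from $B_i$ to $A_{i+1}$, for $i<\ell$, with no inner vertex in any of the subgraphs;*
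3. *$A_i$ can be linked to $X_i$ in $S_i$, and every vertex of $X_i$ has a neighbour in $T_i$.*

This is their hairy path-of-sets system, with the paths leading to each hair absorbed into $T_i$.

**Proposition 2.4** (Marx, Seymour, and Wollan [MSW17, (2.1)]). *Let $G$ contain a model of the $4N^2$-grid, and let $Z\subseteq V(G)$. Suppose that no separation $(C,D)$ of order less than $N$ has $Z\subseteq C$ and a row of the model inside $D$. Then $G$ has a model of the $N$-grid in which every branch set of the first row meets $Z$.*

They assume $|Z|=N$, and obtain the model by enlarging the branch sets along one side of a subgrid. For general $Z$, apply their result to $N$ new vertices adjacent to all of $Z$, and stop each enlargement on reaching $Z$.

**Drawings.**

**Proposition 2.5** (Matoušek, Sedgwick, Tancer, and Wagner [MSTW16]). *Consider two systems of simple arcs, $\nu$ arcs in total, on a compact surface, with all ends on the boundary. Suppose that arcs of the same system meet only in their ends. Then some homeomorphism fixing the boundary pointwise moves the second system so that it crosses the first only $O(\nu^4)$ times.*

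**Lemma 2.6.** *Let $F$ have $\nu$ vertices and edges in total and be embedded in a disc, with $z_1,\dots,z_r$ in this order on the boundary. Take a grid with at least $C\nu$ rows and columns, for a suitable constant $C$, and vertices $p_1,\dots,p_r$ in this order on its first row. Then the grid contains a model of $F$ with $p_i$ in the branch set of $z_i$ for all $i$.*

*Proof.* Add a vertex $z$ adjacent to all $z_i$. Subdividing edges if needed, extend the result to a plane triangulation of size $O(\nu)$ whose outer face lies at $z$ between $z_r$ and $z_1$. It has a visibility representation on an $O(\nu)\times O(\nu)$ integer grid with $z$ on top [TT86]: vertices are horizontal segments and edges are vertical segments. Deleting $z$ gives a model of $F$ in which the branch sets of $z_1,\dots,z_r$ reach the top row in order, up to reflection. Another $O(\nu)$ rows connect them to the $p_i$. ∎

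**Intervals.** The *hull* of a subset of a linear order is the smallest interval containing it.

**Lemma 2.7.** *(a) From each of $r$ families of $ru$ disjoint intervals one can keep $u$ intervals, so that the hulls of the kept families are disjoint. (b) A finite family of intervals without $r$ disjoint members is met by fewer than $r$ points.*

*Proof.* For (a), keep the first $u$ intervals of the family whose $u$-th interval ends first. Discard the first $u$ intervals of every other family, and repeat. For (b), repeatedly pick the smallest right end of an interval not yet met. ∎

## 3 Ladders

Let $\mathcal Q$ be a linkage, and suppose that $S$ can be linked to a disjoint set $T$. Among such linkages choose $\mathcal P$ with the fewest edges outside $\mathcal Q$. Its paths are the *wires*, directed downwards from $S$ to $T$.

A *rung* is a subpath of a path of $\mathcal Q$ that joins two wire vertices and has no edge or inner vertex on a wire. We regard each rung as a single edge. The wires and rungs form the *ladder* $J$. Let $\Gamma$ be the simple graph on the wires in which two wires are adjacent if a rung joins them.

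**Lemma 3.1.** *There is a linear order on $V(J)$, increasing along every wire, such that for every edge $uv$ with $u<v$, the vertex $v$ is the first vertex of its wire after $u$.*

*Proof.* We list the vertices one at a time. The *front* of a wire is its first unlisted vertex. It suffices to find, at each step, a front that has no rung to an unlisted vertex other than a front.

If there is none, then there is a cyclic sequence of distinct wires $P_1,\dots,P_r$, with $r\ge1$, and rungs from the front $v_i$ of $P_i$ to a vertex $u_{i+1}$ below the front of $P_{i+1}$. Replacing the subpaths $v_iP_iu_i$ by these rungs gives another linkage from $S$ to $T$. The subpaths and rungs together form a cycle, so some removed edge lies outside $\mathcal Q$. This contradicts the choice of $\mathcal P$. ∎

Draw the wires as vertical lines, with the heights of the vertices given by this order, and draw the rungs straight. By the lemma, no rung has both ends on one wire, and two rungs between the same two wires do not cross. Hence *the wires of a path in $\Gamma$, with the rungs between consecutive ones, form a plane graph.*

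This already gives a nearly linear bound, which we need in Section 4.

**Lemma 3.2.** *There is a constant $c$ such that, if $w\ge 2$ and $w>c\,t^{50}k\log^c w$, then every $K_t$-minor-free graph of treewidth at least $w$ has a $k$-grid minor.*

*Proof.* Apply Proposition 2.3 with $\ell=2t$ and $h=200t^2k$. For odd $i$, let $\mathcal Q$ link $A_i$ to $X_i$ in $S_i$, and form in $S_i$ a ladder with wires from $A_i$ to $B_i$. Add $T_i$ to $\Gamma$ as a vertex, adjacent to the last wire visited by each path of $\mathcal Q$. The resulting graph $\Gamma^+$ is connected, because a path of $\mathcal Q$ starts on every wire.

Suppose that for every odd $i$ some connected vertex set of $\Gamma^+$ has more than $t$ neighbours. For each such $i$, this gives $t$ wires and a connected subgraph that avoids them and is adjacent to each. The even-indexed $S_i$ join the chosen wires into $t$ disjoint paths. We obtain a $K_{t,t}$-minor and hence a $K_t$-minor, a contradiction.

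So for some $i$, every connected set in $\Gamma^+$ has at most $t$ neighbours. Then every distance layer around $T_i$ has at most $t$ vertices, so some shortest path starting at $T_i$ contains $h/t$ wires. This path has at most $t$ neighbours, each adjacent to at most three of its vertices. It therefore has a subpath of $36k$ wires of degree two, none adjacent to $T_i$.

The $12k$ paths of $\mathcal Q$ that start on the middle third of this subpath must leave it through an end. So $6k$ of them cross the same outer third, which is planar. Proposition 2.2 applies. ∎

## 4 Building a frame

The *frame* with parameter $m$ is built from the $N$-grid. Attach to the $i$-th vertex of the first row a path with $m$ further vertices. This vertex and path form *cell* $i$. Give each of the $m$ new vertices a pendant neighbour, called a *root* of the cell. The grid without its first row is the *switchboard*, and the neighbour of cell $i$ in the switchboard is *port* $i$.

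In this section $G$ is $K_t$-minor-free, $w=\mathsf{tw}(G)+1\ge t^{1900}$, and $m=\lfloor w/(10N)\rfloor$. Fix a well-linked set $X$ of size $w$, and replace $G$ by an edge-minimal subgraph in which $X$ is well-linked. Minimality ties every other well-linked set to $X$.

**Lemma 4.1.** *If $R$ is well-linked, $|R|\ge2$, and some separation $(A,B)$ of order $a$ has $X\subseteq A$ and $R\subseteq B$, then $|R|\le3a$.*

*Proof.* Suppose $|R|>3a$. Among the separations of order at most $a$ with $X\subseteq A$ and $|B\cap R|>a$, choose $(A,B)$ with $B$ minimal. Then $|A\cap R|\le a$. Take $u\in R\setminus A$ and a neighbour $v$ of $u$, which lies in $B$.

By edge-minimality, $G-uv$ has a separation $(C,D)$ of order less than $\min(|C\cap X|,|D\cap X|)$, with $u\in C\setminus D$ and $v\in D\setminus C$. Now $(A\cap C,B\cup D)$ is a separation of $G$ whose sides contain $C\cap X$ and $D\cap X$. Its order therefore exceeds that of $(C,D)$.

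By submodularity, $(A\cup C,B\cap D)$ has order less than $a$. Hence $(A\cup C\cup\{v\},B\cap D)$ is a separation of $G$ of order at most $a$. As $u\notin D$, the minimality of $B$ gives $|B\cap D\cap R|\le a$. Symmetrically $|B\cap C\cap R|\le a$, and so $|R|\le3a$. ∎

Next we find a grid that can be cut off cheaply.

**Lemma 4.2.** *There is a separation $(A,B)$ of order at most $w/10$ with $X\subseteq B$ such that $G[A]$ has a $4N^2$-grid minor.*

*Proof.* Root a branch-decomposition of $G$ of width at most $w$. The edges below each node form a subgraph in which at most $w$ vertices have further edges in $G$. Take a lowest node whose subgraph $G_0$ has treewidth at least $w/1000$. It exists by Proposition 2.1. Let $G_1,G_2$ be the subgraphs of its children.

Let $Z_i$ consist of the vertices of $G_i$ that lie in $X$ or have an edge outside $G_i$, so $|Z_i|\le2w$. Root an optimal tree-decomposition of $G_i$. Repeatedly choose a lowest node whose subtree contains more than $w/20$ remaining vertices of $Z_i$, and remove the vertices of that subtree. At most $40$ bags are chosen, so their union $U_i$ has size at most $w/20$. Every component of $G_i-U_i$ has at most $w/20$ vertices of $Z_i$.

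Since $N^2=O(t^{882})$ and $w\ge t^{1900}$, Lemma 3.2 gives a $\lceil12N^2\sqrt w\,\rceil$-grid minor in $G_0$. It contains more than $5w$ disjoint models of the $4N^2$-grid, and one of them avoids $Z_1\cup Z_2\cup U_1\cup U_2$. That model lies in the vertex set $C$ of a component of $G_i-U_i$, for some $i$. Take $A=C\cup U_i$ and $B=V(G)\setminus(C\setminus Z_i)$. ∎

**Lemma 4.3.** *Some minor of $G$ contains the frame in such a way that any two disjoint sets of roots of equal size can be linked by paths with no inner vertex in the frame.*

*Proof.* Call $(A,B)$ *small* if both its order and $|A\cap X|$ are less than $w/3$. In that case $|A\cap X|\le|A\cap B|$. Say that $(A',B')$ *extends* $(A,B)$ if $A\subseteq A'$ and $B'\subseteq B$. A small separation is *firm* if it has no small extension of smaller order. Let $(A,B)$ be a small extension, of minimum order, of the separation from Lemma 4.2. It is firm.

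*Rooting the grid.* Suppose that a separation $(C,D)$ of $G[A]$ of order $a<N$ has $A\cap B\subseteq C$ and a row of the grid model inside $D$. Then $(B\cup C,D)$ is a separation of $G$ of order $a$, so $|D\cap X|\le a$. Thus $(B\cup C\cup X,D)$ has order at most $2a$. Applying Lemma 4.1 to one vertex from each branch set of that row gives $4N^2\le6a$, which is absurd.

By Proposition 2.4, $G[A]$ therefore has a model of the $N$-grid in which each branch set of the first row contains a *designated* vertex of $A\cap B$.

*Growing the model.* Let $(A',B')$ be a maximal small extension of $(A,B)$ of the same order. By firmness and Menger's theorem, $A\cap B$ can be linked to $A'\cap B'$ in $G[A'\cap B]$. Extend the branch sets along the paths that start at designated vertices, designate their other ends instead, and rename $(A',B')$ as $(A,B)$.

Now every proper small extension of $(A,B)$ has larger order. Hence each designated vertex $z$ has a neighbour $z'\in B\setminus A$, as otherwise $z$ could be removed from $B$. Moreover $(A\cup\{z'\},B)$ is firm, provided its order is below $w/3$. We may thus add $\{z'\}$ as a new pendant branch set, with $z'$ designated. After $2Nm$ such steps we have a model of the frame, and the order is at most $3w/10$.

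*Linking the roots.* Put $Z=A\cap B$, and let $S,T\subseteq Z$ be disjoint and of equal size. Suppose that they cannot be linked in $G[B]-(Z\setminus(S\cup T))$. By Menger's theorem, $G[B]$ has a separation $(C,D)$ of order less than $|Z|-|S|$ with $Z\setminus T\subseteq C$ and $Z\setminus S\subseteq D$.

Both $(A\cup C,D)$ and $(A\cup D,C)$ extend $(A,B)$ and have order less than $|Z|$, so neither is small. Hence each of $A$, $C$, $D$ contains fewer than $w/3$ vertices of $X$. This is impossible, since they cover $V(G)$. Contracting the branch sets completes the proof. ∎

## 5 Routing through the frame

In this section $G$ is $H$-minor-free and contains the frame. We fix a subgraph $Y$ of maximum degree at most four that contains the cells and avoids the switchboard.

### 5.1 Bands

A *link* is a connected subgraph of $Y$ that contains two cells and meets no other. These are its *first* and *second* cell, in the order of the row. A *band* is a sequence of $s$ disjoint links whose first cells and second cells form two monotone sequences with disjoint hulls. A *system* is a set of at most $t^5$ vertex-disjoint bands whose hulls are all disjoint.

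A system defines a surface $\Sigma$. Take a disc with the ports in order on its boundary. For each band, glue a rectangle along the two hulls, twisted or not, so that disjoint lengthwise segments join the two ports of each link. If there are $b$ bands and $f$ boundary components, then $\Sigma$ has Euler genus $1+b-f$.

**Lemma 5.1.** *Let $F$ be a graph of size $O(t^5)$ embedded in $\Sigma$, meeting the boundary only in vertices that are ports outside the hulls. Then the switchboard and the bands contain a model of $F$ in which each of these ports lies in its own branch set. In particular, $\Sigma$ has Euler genus less than $g$.*

*Proof.* Remove a small open disc around every interior vertex of $F$, so that the edges become arcs. As a second system of arcs, take one arc across each rectangle. By Proposition 2.5 we may re-embed $F$ so that there are $O(t^{20})\le s$ crossings between the two systems.

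Cutting $\Sigma$ along the second system turns $F$ into a graph of size $O(s)$ in a disc. Assign the crossings in each rectangle, in order, to links of its band. Realise the cut graph in the switchboard by Lemma 2.6, and restore the cut edges through the links. For the last assertion, take $F=H$. ∎

A *transaction* is a sequence of disjoint links whose first cells increase and precede all the second cells.

**Lemma 5.2.** *Let $1\le r\le t^5$, and take $r$ groups of $rs^2$ links from a transaction, each group preceding the next. Then one can choose a band from each group to form a system.*

*Call the $r+1$ arcs of the boundary of the disc next to the first hulls the corners. If $\Sigma$ has Euler genus $\varepsilon$, then it has $r+1-\varepsilon$ boundary components, and each contains a corner.*

*Proof.* By Lemma 2.7(a), keep $s^2$ links of each group so that the second cells of different groups have disjoint hulls. By the Erdős–Szekeres theorem, $s$ of these links form a band. Every boundary component runs along a side of a rectangle and so enters a corner. The count is the genus formula above. ∎

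### 5.2 Jumps

A *jump* of a transaction $L_1,L_2,\dots$ is a path of $Y$ from $L_i$ to $L_j$, where $|i-j|\ge2$, with no inner vertex on any link of the transaction.

**Lemma 5.3.** *In every transaction, at most $q$ links contain an end of a jump.*

*Proof.* Suppose not, and put $r=t^5$. Choose $r+1$ indices of such links, pairwise at least $q/(2r)$ apart. For each chosen $i$, fix a jump from $L_i$ to some $L_j$, and let $i'=i\pm1$ lie between $i$ and $j$. *Reserve* $L_i$, $L_{i'}$ and $L_j$.

The reserved cells cut the row into at most $6r+7$ intervals. Note that $q/(2r)=t^{58}/2$, whereas $(6r+7)^2rs^2=O(t^{57})$. So between any two consecutive chosen indices there are $rs^2$ unreserved links whose first cells share an interval and whose second cells share an interval. Lemma 5.2 gives a system of $r$ bands whose hulls avoid the reserved cells. Each corner contains the first ports of $L_i$ and $L_{i'}$ for exactly one chosen $i$.

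Let $Y'$ consist of the reserved links, their ports with the edges to them, and the fixed jumps. It is disjoint from the bands. For each boundary component of $\Sigma$, draw alongside it a path through the reserved ports on it, and *mark* one of these ports. Let $Y''$ be the union of $Y'$ and these paths. Its maximum degree is at most five.

*Case 1: At least $r/2$ marks share their component of $Y''$ with another mark.*

A tree of maximum degree five with $\mu\ge2$ marks contains at least $\mu/12$ disjoint paths between marks. To see this, root the tree, and repeatedly take a lowest subtree with at least two marks, join two of them, and delete the subtree. Each step uses up at most six marks. So $Y''$ has $\binom t2$ disjoint paths between marks.

The marks lie on distinct boundary components. We can therefore draw $t$ disjoint stars in $\Sigma$, with marks as leaves, so that every two stars are joined by one of these paths. Apply Lemma 5.1 to the stars and the paths drawn along the boundary. Together with $Y'$, this gives a $K_t$-minor.

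*Case 2: Otherwise.*

By Lemmas 5.1 and 5.2, at least $r+1-2g$ boundary components contain exactly one corner. So at least $t^4$ of these have a mark that is alone in its component of $Y''$. Let $O$ be one of them, and let $i$ be the index chosen in its corner.

All ports of $L_i$, $L_{i'}$ and $L_j$ lie on $O$. The three first ports lie in the unique corner of $O$, in this order, and the second port of $L_{i'}$ does not lie between them. Thus $L_{i'}$, and the union of $L_i$, the jump and $L_j$, contain two disjoint paths whose ends alternate on $O$. These crosses are disjoint for different $O$.

Draw $K_t$ in a disc with at most $t^4$ crossings, and cut out a small hole around each crossing. The punctured disc embeds in $\Sigma$ so that the holes go to distinct such components $O$, and the four loose ends at each hole go to the ends of its cross. Lemma 5.1 again gives a $K_t$-minor.

Both cases contradict the assumption that $G$ is $H$-minor-free. ∎

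## 6 Finding $H$ or a grid

Let $G$ be $H$-minor-free and contain the frame as in Lemma 4.3. Put $n=N/2$. Call cells $1,\dots,n$ the *top* cells and the others the *bottom* cells. Let $\mathcal Q$ link the roots of cells $1,\dots,n/2$ to the roots of cells $n/2+1,\dots,n$. Form a ladder $J$ for $\mathcal Q$ whose wires link the top roots to the bottom roots. All these paths are taken without inner vertices in the frame.

Let $Y$ consist of $J$, the cells, their edges to the roots, and the first row of the grid. A wire $P$ *belongs* to the top cell at which it starts, and $P^+$ denotes the link formed by $P$ and its two cells.

The wires form an $m$-regular bipartite multigraph on the cells. By Kőnig's theorem there are *representative* wires $P_1,\dots,P_n$ that end at distinct bottom cells, where $P_j$ belongs to cell $j$. The links $L_j=P_j^+$ form a transaction.

### 6.1 Strips

**Lemma 6.1.** *There is a set $E$ of $O(q)$ indices, containing $1$, $n/2$ and $n$, such that for every $j\in[n]\setminus E$ the graph $\Gamma$ has a path from $P_{j-1}$ to $P_{j+1}$ with the following properties. It contains all wires of cell $j$, and its wires have degree two in $\Gamma$ and belong to cells $j-1,j,j+1$.*

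*Proof.* Let $E_0$ contain $1,n/2,n/2+1,n$, and all indices within distance one of the index of a link containing an end of a jump. By Lemma 5.3, $|E_0|=O(q)$.

A *piece* is a component of $Y-\bigcup_jL_j$. It is adjacent to the links containing the end cells of its wires. For $j\notin E_0$, the absence of jumps implies:

- $P_j$ is adjacent to no representative other than $P_{j-1}$ and $P_{j+1}$.
- A piece adjacent to $L_j$ is adjacent to at most one other link, which is $L_{j-1}$ or $L_{j+1}$.

Hence a wire of cell $j$ has neighbours only in cells $j-1,j,j+1$, and it ends at a cell of $L_{j-1}$, $L_j$ or $L_{j+1}$.

Call $j\notin E_0$ *closed* if $\Gamma$ has no path from $P_j$ to $P_{j+1}$ avoiding the other representatives. Suppose that $i<j$ are closed and $[i,j]$ avoids $E_0$. Then the component of $P_j$ in $\Gamma$ contains only wires of cells $i,\dots,j+1$, and these lie in one half of the top cells. But a path of $\mathcal Q$ joins $P_j$ to a wire of the other half. So there are at most $|E_0|$ closed indices. Add them to $E_0$ to obtain $E_1$.

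Let $j$ have distance more than four from $E_1$. For $j-4\le i\le j+3$, take a shortest path from $P_i$ to $P_{i+1}$ avoiding the other representatives. It uses only wires of cells $i$ and $i+1$. These paths concatenate to an induced path $\pi$ of $\Gamma$. If $\pi$ contains all wires of cells $j-2,\dots,j+2$, then its subpath from $P_{j-1}$ to $P_{j+1}$ is as required.

Otherwise $\pi$ misses a wire $z$ of these cells. Then $L_{j-4},z^+,L_{j+4}$ is a transaction, and $\pi$ yields a jump from its first link to its last. For indices $j$ at pairwise distance at least nine, these triples combine into one transaction, and their jumps remain jumps. By Lemma 5.3, this case occurs for at most $9q$ indices. Let $E$ consist of these and the indices within distance four of $E_1$. ∎

### 6.2 The gaps between strips

Put $d=3q$. For each maximal interval $[a,b]$ of indices avoiding $E$, Lemma 6.1 gives a path of degree-two wires through $P_a,\dots,P_b$ in order. If $b-a\ge3d$, call its subpath from $P_{a+d}$ to $P_{b-d}$ a *core*, and call the two end wires of the core *sides*.

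The *margin* of the side $x=P_{a+d}$ is the subpath from $P_a$ to $x$, and we write $x_i=P_{a+i}$. For $x=P_{b-d}$ the margin is defined symmetrically, with $x_i=P_{b-i}$.

The cores are ordered from left to right. The *gaps* are the spaces before, between and after them, so every side faces one gap. Wires outside the cores are *loose*. There are $O(q)$ sides, and the total number $\delta$ of loose wires and sides is $O(q^2m)$.

A *window* is an interval $I$ in the order of Lemma 3.1. Let $\Gamma_I$ be the graph on the loose wires and sides whose edges are given by the rungs with both ends in $I$. The window *joins* two sides if they lie in one component of $\Gamma_I$. Each side has only one loose neighbour. So a path in $\Gamma_I$ between two sides contains both their margins and meets no other margin.

**Turning windows into links.** Let $I_1<\dots<I_r$ be disjoint windows with $r<d$, and for each $i$ let $\pi_i$ be a path of $\Gamma_{I_i}$ between two sides $x,y$. These sides may depend on $i$. Define a link $U_i$ as the union of:

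- the parts inside $I_i$ of the wires of $\pi_i$ from $x_i$ to $y_i$, with the rungs inside $I_i$ between consecutive ones;
- the parts of $x_i$ and $y_i$ above $I_i$, with their top cells.

These links avoid the cores. They are also disjoint. For $i<j$, all ladder vertices of $U_i$ precede $I_j$, and $U_i$ avoids the $j$-th representative of every margin.

A pair of sides is *heavy* if at least $q$ disjoint windows join it. A gap is *active* if a side facing it forms a heavy pair with a side facing another gap.

**Lemma 6.2.** *Fewer than $2g$ gaps are active.*

*Proof.* Otherwise the graph on the gaps defined by the heavy pairs contains a forest with $g$ edges. By Lemma 2.7(a), choose $s$ joining windows for each of its edges, with disjoint hulls for different edges. The links $U_1,\dots,U_{gs}$ then form $g$ bands, one for each edge.

Let $r+1\le2g$ be the number of gaps incident with these edges. Choose one core between each two consecutive such gaps. Lemma 5.2 selects from the links $L_j$ of these cores a system of $r$ bands, whose corners correspond to the $r+1$ gaps. Let $\varepsilon<g$ be its Euler genus.

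The corners lie on $r+1-\varepsilon$ boundary components. Hence $g-\varepsilon$ edges of our forest form a forest on the boundary components. Add their bands to the system one at a time. Each merges two boundary components and so raises the Euler genus by two. The final Euler genus is $\varepsilon+2(g-\varepsilon)\ge g$, contradicting Lemma 5.1. ∎

Consider a gap faced by two sides $x,y$. A window $I$ is *bad* for this gap if it joins $x$ and $y$ and their component in $\Gamma_I$ is not a path.

**Lemma 6.3.** *No gap has $2q+5$ disjoint bad windows.*

*Proof.* Let $I_1<\dots<I_r$ be such windows, where $r=2q+5$. Let $\pi_i$ be a shortest path from $x$ to $y$ in $\Gamma_{I_i}$. The links $U_r,\dots,U_1$ form a transaction.

Fix $3\le i\le r-2$. As $\pi_i$ is induced and $I_i$ is bad, some wire $z$ outside $\pi_i$ is adjacent to $\pi_i$ in $\Gamma_{I_i}$. Its neighbour on $\pi_i$ has degree at least three, so it lies outside the margins. Thus the part of $z$ in $I_i$ is adjacent to $U_i$ and disjoint from all the links.

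Follow $z$ upwards from $I_i$ until it meets a link $U_h$, where necessarily $h<i$. If it meets none, continue to its cell and along the first row to the nearest link. That link is $U_1$ or $U_r$, because all wires of the cells of $x_1,\dots,x_r$ and $y_1,\dots,y_r$ lie on $\pi_i$. In the same way, following $z$ downwards leads to some $U_j$ with $j>i$, or along the row to $U_r$.

If we reach a link other than $U_{i-1}$ and $U_{i+1}$, there is a jump from $U_i$. Otherwise there is a jump from $U_{i-1}$ to $U_{i+1}$. As $i$ takes $2q+1$ values, more than $q$ links contain an end of a jump. This contradicts Lemma 5.3. ∎

### 6.3 Extracting the grid

*Proof of Theorem 1.1.* Let $G$ be $H$-minor-free without a $k$-grid minor, and let $w=\mathsf{tw}(G)+1\ge t^{1900}$. We show that $w=O(gk)$. This suffices: if $\gamma\ge1$ then $g\le3\gamma$, and if $\gamma=0$ then $H$ is a minor of an $O(t)$-grid [RST94], so we may take $k=O(t)$. Pass to the minor from Lemma 4.3 and use the notation above.

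*Choosing a run.* The first $n/2=q^7$ cells have $q^7m$ wires, and at least half of these lie in cores. By Lemma 6.2, the active gaps split these cores into at most $2g$ runs. So some run, all of whose inner gaps are inactive, has
$$W\ge \frac{q^7m}{4g}$$
core wires. Number them $1,\dots,W$ from left to right. Each starts a path of $\mathcal Q$ that ends outside the run.

*Discarding paths.* An *excursion* is a subpath of a path of $\mathcal Q$ whose ends lie on sides and whose nonempty interior lies on loose wires. Its *span* is the smallest window containing it. The span of an excursion between two different sides joins them.

Suppose that a vertex $\theta$ lies in the span of an excursion. By Lemma 3.1, the excursion contains the first vertex $v\ge\theta$ of some loose wire or side. Therefore:

> $(\ast)$ For every $\theta$, at most $\delta$ paths of $\mathcal Q$ have an excursion whose span contains $\theta$.

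By Lemmas 2.7(b) and 6.3, some set $\Theta$ of $O(q^3)$ vertices meets every bad window and every window that joins a non-heavy pair. Discard the paths of $\mathcal Q$ that end on a loose wire or have an excursion whose span meets $\Theta$. By $(\ast)$, only $O(q^5m)$ paths are discarded.

Call the maximal windows avoiding $\Theta$ *phases*. Every excursion of a remaining path lies within a phase. If it starts on a side facing an inactive gap, then it ends on a side facing the same gap. So a remaining path can leave the run only through wire $1$ or wire $W$.

Put $p=\lfloor W/3\rfloor$, and consider the remaining paths that start on wires $p+1,\dots,W-p$. By symmetry, we may assume that at least $W/6-O(q^5m)$ of them reach wire $1$ without first leaving the run. Each of these has a subpath from wire $p$ to wire $1$ that uses only wires $1,\dots,p$ and excursions in the gaps between them. Let $\mathcal R$ be the linkage formed by these subpaths.

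*Drawing the run.* Draw wires $1,\dots,p$ and the rungs between them in a rectangle, as in Section 3, with wires $1$ and $p$ on its left and right sides. For each gap between them, with sides $x,y$, and each phase $I$, consider the box between $x$ and $y$ at the heights of $I$.

- If $I$ joins $x$ and $y$, their component in $\Gamma_I$ is a path from $x$ to $y$, because $I$ is not bad. Draw the parts in $I$ of its wires and rungs inside the box.
- Otherwise leave the box empty and call it a *hole*. Every excursion in this gap and phase then returns to the side on which it started.

For a fixed phase, the paths used for different gaps are different components of $\Gamma_I$, so nothing is drawn twice. We obtain a plane subgraph $G_0$ of $J$ with $O(q^4)$ pairwise disjoint holes. It contains all of $\mathcal R$ except the excursions belonging to holes.

*Crossing the drawing.* Let $\kappa$ be the maximum number of disjoint paths from wire $1$ to wire $p$ in $G_0$. By the planar form of Menger's theorem [RS86b], some arc from the top of the rectangle to its bottom meets $G_0$ in exactly $\kappa$ vertices and nowhere else. By shortcutting through each hole, we may assume that the arc meets the boundary of each hole in at most two points.

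Take a path of $\mathcal R$, and replace each of its excursions belonging to a hole by the segment of the side between its ends. The resulting curve crosses the rectangle, so it meets the arc. Hence either the path contains one of the $\kappa$ vertices, or it has an excursion whose span contains a vertex where the arc meets the boundary of a hole. By $(\ast)$,
$$|\mathcal R|\le\kappa+O(q^4)\cdot2\delta=\kappa+O(q^6m).$$

Since $g\le t^2$ is much smaller than $q$, both $\kappa$ and $p$ are at least $q^7m/(30g)$. Every path from wire $1$ to wire $p$ in $G_0$ meets all $p$ wires. As $G_0$ is planar and has no $k$-grid minor, Proposition 2.2 gives $q^7m<180gk$. Finally, $m\ge w/(20N)=w/(80q^7)$, and so $w<14400\,gk$. ∎
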